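\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Zz}{\mathbb Z}
\renewcommand{\d}{\mathrm d}
\newcommand{\al}{\alpha}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\s}{\mathbf s}
\renewcommand{\t}{\mathbf t}
\newcommand{\m}{\mathbf m}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\der}[1]{\overrightarrow{#1}}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Cosymplectic groupoids by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Fernandes and Iglesias Ponte that presents a cosymplectic groupoid as an extension of its space of Reeb orbits. It rests on one dimension count, which also leads to short proofs of their theorems on mapping tori, on the Lie algebroid, and on proper Poisson groupoids of corank 1.
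\end{abstract}

\maketitle

\section{Introduction}

Let $\G\tto M$ be a Lie groupoid over a connected base. Two closed multiplicative forms $\omega\in\Omega^2(\G)$ and $\al\in\Omega^1(\G)$ make it a \emph{cosymplectic groupoid} if $\ker\omega$ is a line bundle on which $\al$ vanishes nowhere. The notion goes back to Djiba and Wade \cite{DW}. Such a groupoid carries:
\begin{enumerate}[(i)]
\item the \emph{Reeb vector field} $E$, which is the section of $\ker\omega$ with $\al(E)=1$;
\item a Poisson structure $\pi_\G$, obtained by inverting $\omega$ on $\ker\al$.
\end{enumerate}

Write $\K\subset\G$ for the union of the Reeb orbits of the units, and $\Sigma$ for the space of all Reeb orbits. The main structure theorem of Fernandes and Iglesias Ponte is the following.

\begin{thm}[{\cite[Theorem 1.1]{FI}}]\label{thm:main}
Every cosymplectic groupoid fits into a short exact sequence of topological groupoids over $M$,
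\[ 1\longrightarrow\K\longrightarrow\G\overset{p}{\longrightarrow}\Sigma\longrightarrow 1, \]
with $\K$ a bundle of abelian groups. Suppose that $\Sigma$ is smooth, i.e., a manifold for which $p$ is a submersion. Then this is a sequence of Lie groupoids, exactly one symplectic form $\Omega$ on $\Sigma$ makes $p$ a Poisson map, and $(\Sigma,\Omega)$ is a symplectic groupoid.
\end{thm}

The heart of the theorem is that $E$ is invariant under left and right translations. In \cite[Proposition 2.7]{FI} this is derived from the theory of multiplicative distributions, by quoting that $\ker\omega$ is a subgroupoid of $T\G$. The later papers \cite{LM,Yo} take it from \cite{FI}. We argue in the opposite direction and look for an invariant vector inside $\ker\omega$. A source fiber has larger dimension than $M$, so at each unit it has a non-zero tangent vector that is $\omega$-orthogonal to $M$. All right translates of this vector lie in $\ker\omega$, which is only a line. This uses nothing beyond the definition of a multiplicative form. What remains is the routine passage to the quotient, as in \cite{FI}.

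Two companion results come at little extra cost. The first concerns the symplectic leaf $\Sigma^0$ of $\pi_\G$ that contains the units.

\begin{thm}[{\cite[Theorem 1.3]{FI}}]\label{thm:torus}
If a cosymplectic groupoid $\G$ is proper and source connected, and $\Sigma^0$ is embedded, then $\G$ is isomorphic, as a cosymplectic groupoid, to the mapping torus of a symplectomorphism of $\Sigma^0$. The projection $q:\G\to\Ss^1$ is a fibration of Lie groupoids.
\end{thm}

We construct $q$ first, by integrating $\al$. Then $\Sigma^0$ is a subgroupoid because it is the kernel of $q$, and no study of closed Reeb orbits is needed (see Remark \ref{rem:orbits}). The second result describes the Lie algebroid $A=\ker\d\s|_M$ by means of the maps
\[ \mu:A\to T^*M,\quad a\mapsto (i_a\omega)|_{TM},\qquad\qquad \nu:A\to\RR,\quad a\mapsto\al(a). \]

\begin{thm}[{\cite[Theorem 1.4]{FI}}]\label{thm:algebroid}
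The base of a cosymplectic groupoid has a unique Poisson structure $\pi_M$ for which the target map is Poisson, and $(\mu,\nu)$ is an isomorphism from $A$ onto the trivial central extension $T^*M\oplus\RR$ of the cotangent algebroid of $\pi_M$.
\end{thm}

Finally, the dimension count does not need $\omega$ to be closed, so it also applies to Poisson groupoids.

\begin{thm}[{\cite[Theorem 1.7]{FI}}]\label{thm:path}
Let $(\G,\pi_\G)\tto(M,\pi_M)$ be a proper orientable Poisson groupoid of corank 1, with $\dim\G=2\dim M+1$, whose leafwise symplectic form has a multiplicative extension. On the source 1-connected cover $\widetilde\G$, the lift of $\pi_\G$ can be joined to the Poisson structure of a multiplicative cosymplectic structure by a path of multiplicative Poisson structures of corank 1, all inducing $\pi_M$.
\end{thm}

The proof in \cite{FI} computes the Lie bialgebroid, shows that it is triangular, deforms it, and applies the Mackenzie--Xu integration theorem. We write the path down on the groupoid, in formula \eqref{eq:path}.

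Several ingredients are borrowed. Identity \eqref{eq:basic} is standard, and the dimension count is a corank 1 version of the identification $A\cong T^*M$ for symplectic groupoids \cite{CDW}. Kernels of general multiplicative 2-forms are studied in \cite[Section 3]{BCWZ}. Integrating a closed 1-form modulo its periods is classical \cite{Ti}, and so is the description of compact cosymplectic manifolds as mapping tori \cite{GMP,Li}. In Theorem \ref{thm:path}, the use of properness and the idea of deforming $\omega$ first and $\al$ second come from \cite[Proposition 4.5 and Remark 4.10]{FI}. No result of \cite{FI} is used in the proofs.

Section \ref{sec:groupoids} contains the proofs of Theorems \ref{thm:main} and \ref{thm:torus}. Theorem \ref{thm:algebroid} is proved in Section \ref{sec:algebroid}, and Theorem \ref{thm:path} in Section \ref{sec:Poisson}.

\section{Cosymplectic groupoids}\label{sec:groupoids}

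\subsection{Background on multiplicative forms}

We put $m=\dim M$ and identify $M$ with the units. As usual, $M$ and the source fibers are Hausdorff, while $\G$ need not be. The product $gh=\m(g,h)$ is defined when $\s(g)=\t(h)$, and for tangent vectors we write $v\cdot w=\d\m(v,w)$. Thus $a\cdot 0_g$ is the right translate by $g$ of a vector $a\in\ker\d\s$, and $0_g\cdot b$ is the left translate of a vector $b\in\ker\d\t$.

A form $\eta$ is \emph{multiplicative} if $\m^*\eta=\pr_1^*\eta+\pr_2^*\eta$. Restricting to pairs of units shows that its pullback to $M$ is zero. Writing each $w\in T_g\G$ as $\d\t(w)\cdot w$, or as $w\cdot\d\s(w)$, gives
\begin{equation}\label{eq:basic}
i_{a\cdot 0_g}\eta=\t^*\big((i_a\eta)|_{TM}\big),\qquad
i_{0_g\cdot b}\,\eta=\s^*\big((i_b\eta)|_{TM}\big),
\end{equation}
for $a\in\ker\d\s$ at the unit $\t(g)$ and $b\in\ker\d\t$ at the unit $\s(g)$.

\subsection{The Reeb vector field}

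\begin{lem}\label{lem:count}
Let $\omega$ be a multiplicative 2-form whose kernel is a line bundle with $\ker\omega\cap TM=0$. Then $\mu:A\to T^*M$ is onto, $\ker\mu=\ker\omega|_M$ lies in $\ker\d\s\cap\ker\d\t$, and
\[ \ker\omega_g=(\ker\omega_{\t(g)})\cdot 0_g=0_g\cdot(\ker\omega_{\s(g)})\qquad(g\in\G). \]
\end{lem}

\begin{proof}
For $x\in M$, the space $T_xM$ is isotropic in the symplectic vector space $T_x\G/\ker\omega_x$, so $\dim\G\geq 2m+1$. Hence $\dim A_x>m$ and $\ker\mu_x\neq0$. By \eqref{eq:basic},
\[ (\ker\mu_x)\cdot 0_g\subset\ker\omega_g\qquad\text{whenever }\t(g)=x, \]
and equality holds because the right side is a line. Taking $g=x$ gives $\ker\mu_x=\ker\omega_x$, so $\mu_x$ has rank $\dim A_x-1\geq m$ and is onto. For left translations, exchange $\s$ and $\t$.
\end{proof}

\begin{cor}\label{cor:flow}
The Reeb vector field of a cosymplectic groupoid is complete, with flow
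\begin{equation}\label{eq:flow}
\varphi_\tau(g)=\exp(\tau E_{\t(g)})\,g=g\,\exp(\tau E_{\s(g)}),
\end{equation}
where the exponentials are taken in the isotropy groups.
\end{cor}

\begin{proof}
The lemma applies, since $\al(E)=1$ and $\al|_{TM}=0$. In particular, $E_x$ lies in the Lie algebra of the isotropy group $\G_x$. By \eqref{eq:basic} translations preserve the value of $\al$, so $E$ is \emph{bi-invariant}:
\[ E_g=E_{\t(g)}\cdot0_g=0_g\cdot E_{\s(g)}. \]
Hence both expressions in \eqref{eq:flow} are integral curves of $E$ starting at $g$. They lie in one source fiber, so they agree.
\end{proof}

By Cartan's formula, this flow preserves $\omega$ and $\al$.

\subsection{The short exact sequence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:flow}, $\K$ is the bundle of abelian groups $\K_x=\exp(\RR E_x)$, and the orbit of $g$ is $\K_{\t(g)}\,g=g\,\K_{\s(g)}$. So $\K$ is normal, $\Sigma=\G/\K$ is a groupoid over $M$, and the sequence is exact.

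Like every orbit map, $p$ is an open surjection. So is $p^{(2)}:\G^{(2)}\to\Sigma^{(2)}$, being the restriction of $p\times p$ to the full preimage of $\Sigma^{(2)}$. Hence the structure maps of $\Sigma$ are continuous.

Now let $\Sigma$ be smooth. Then $\s$ and $\t$ descend to submersions, and the previous paragraph holds with ``submersion'' in place of ``open''. Hence $\Sigma$ is a Lie groupoid and $\K=p^{-1}(M)$ is an embedded Lie subgroupoid of $\G$. The closed form $\omega$ is invariant under the flow and has kernel $\RR E=\ker\d p$, so $\omega=p^*\Omega$ with $\Omega$ symplectic. This form is multiplicative, because pullback by $p^{(2)}$ is injective. At each point, $\d p:(\ker\al,\omega)\to(T\Sigma,\Omega)$ is a symplectic isomorphism, so $\d p(\pi_\G)=\Omega^{-1}$. This equation says that $p$ is Poisson, and it determines $\Omega$ since $p$ is onto.
\end{proof}

\subsection{Proper cosymplectic groupoids}

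Let $\G$ be a source connected cosymplectic groupoid. Then $\G$ is connected. Let $P\subset\RR$ be the group of integrals of $\al$ over loops in $\G$, and define
\[ q:\G\to\RR/P,\qquad q(g)=\int_x^g\al, \]
using any piecewise smooth path from any unit $x$. The unit does not matter, because $M$ is connected and $\al|_{TM}=0$. For the same reason $M$ lies in a single leaf $\Sigma^0$. Since $\al(E)=1$, we have $q(\varphi_\tau(g))=q(g)+\tau$.

\begin{lem}\label{lem:period}
The map $q$ is a groupoid morphism with kernel $\Sigma^0$.
\end{lem}

\begin{proof}
Let $(g,h)\in\G^{(2)}$ and let $c$ be a path from $\s(g)$ to $g$ in a source fiber. Its right translate $ch$ runs from $h$ to $gh$, and $\al(\dot c\cdot 0_h)=\al(\dot c)$. So $q(gh)-q(h)=q(g)$.

Clearly $q$ vanishes on $\Sigma^0$. Conversely, if $q(g)=0$, then after inserting a loop we have a path $c:[0,1]\to\G$ from a unit to $g$ with $\int_c\al=0$. Put $f(u)=\int_0^u c^*\al$. The path $u\mapsto\varphi_{-f(u)}(c(u))$ has the same endpoints and is tangent to $\ker\al$. So $g\in\Sigma^0$.
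\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Fix $x\in M$. By the lemma, $P=\{\tau:\varphi_\tau(x)\in\Sigma^0\}$. This set is discrete, because $\Sigma^0$ is embedded and transverse to $E$. If $P$ were zero, $q$ would be a continuous real function with $q(\varphi_\tau(x))=\tau$, hence unbounded on the compact group $\G_x$. So $P=\tau_0\Zz$ with $\tau_0>0$, and $\RR/P$ is a circle $\Ss^1$.

The flow preserves $\s$ and translates $q$, so $(q,\s):\G\to\Ss^1\times M$ is a surjective submersion. That is, $q$ is a fibration of Lie groupoids. Its kernel $\Sigma^0$ is therefore a Lie subgroupoid, with multiplicative symplectic form $\omega|_{\Sigma^0}$. By \eqref{eq:flow},
\[ \Phi:\Sigma^0\times\RR\to\G,\qquad (h,\tau)\mapsto\varphi_\tau(h), \]
is a groupoid morphism. As $\d\Phi(v,\lambda)=\d\varphi_\tau(v+\lambda E)$, it is a local diffeomorphism and pulls $(\omega,\al)$ back to $(\omega|_{\Sigma^0},\d\tau)$. Its fiber over any $g\in\G$ is
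\[ \{(\varphi_{-\tau}(g),\tau):\ \tau\equiv q(g)\bmod\tau_0\}, \]
which is exactly one orbit of the $\Zz$-action generated by $(h,\tau)\mapsto(\varphi_{\tau_0}(h),\tau-\tau_0)$. Hence $\Phi$ identifies $\G$ with $(\Sigma^0\times\RR)/\Zz$, the mapping torus of the symplectomorphism $\varphi_{\tau_0}|_{\Sigma^0}$, and $q$ with its projection to $\RR/\tau_0\Zz$.
\end{proof}

\begin{rem}\label{rem:orbits}
Properness entered only through the compactness of one isotropy group. The argument in \cite[Theorem 2.16 and Lemma 2.17]{FI} uses that the Reeb orbits of the units are closed, which can fail under the hypotheses of the theorem. For instance, on the bundle of tori $\RR\times\mathbb T^2\tto\RR$ take $\al=\d\theta_1$ and $\omega=\d x\wedge(\d\theta_2-\sqrt2\,\d\theta_1)$. Then $\Sigma^0=\{\theta_1=0\}$ is embedded, but $E=\partial_{\theta_1}+\sqrt2\,\partial_{\theta_2}$ has no closed orbit.
\end{rem}

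\section{The infinitesimal structure}\label{sec:algebroid}

Our sign conventions are as follows. The hamiltonian vector field $X_F$ is the section of $\ker\al$ with $i_{X_F}\omega=\d F$ on $\ker\al$, and $\{F,H\}=X_F(H)$. The bracket of sections $a$ of $A$ is that of the right invariant vector fields $\der a_g=a_{\t(g)}\cdot 0_g$, and the anchor is $\rho=\d\t|_A$.

By the Leibniz rule, the trivial central extension $T^*M\oplus\RR$ is determined by three properties: $(\d f,0)$ has anchor $X_f$; the section $(0,1)$ has anchor zero and commutes with each $(\d f,0)$; and $[(\d f,0),(\d h,0)]=(\d\{f,h\},0)$.

\begin{proof}[Proof of Theorem \ref{thm:algebroid}]
By Lemma \ref{lem:count}, $(\mu,\nu)$ is a vector bundle isomorphism. It sends $e=E|_M$ to $(0,1)$, and we know that $\der e=E$ and $\rho(e)=0$. Let $a_f$ be the section sent to $(\d f,0)$. By \eqref{eq:basic},
\begin{equation}\label{eq:ham}
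i_{\der{a_f}}\,\omega=\d(\t^*f),\qquad \al(\der{a_f})=0,
\end{equation}
so $\der{a_f}=X_{\t^*f}$. Hence $\{\t^*f,\t^*h\}=\t^*(\rho(a_f)h)$. It follows that $\t$ pushes $\pi_\G$ forward to a Poisson structure $\pi_M$, for which $X_f=\rho(a_f)$. Next, $[X_{\t^*f},X_{\t^*h}]=X_{\t^*\{f,h\}}$ gives $[a_f,a_h]=a_{\{f,h\}}$. Finally, $[e,a_f]=0$ because the Reeb flow preserves $\omega$, $\al$ and $\t^*f$.
\end{proof}

\section{Poisson groupoids}\label{sec:Poisson}

\subsection{Almost cosymplectic pairs}

Call $(\omega,\al)$ an \emph{almost cosymplectic pair} if $\ker\omega$ is a line bundle on which $\al$ vanishes nowhere. The forms need not be closed. Such a pair has a Reeb vector field $E$ and a bivector $\pi$ of corank 1, defined as before. The bivector is Poisson exactly when $\ker\al$ is integrable and $\omega$ is closed on its leaves, that is, when
\begin{equation}\label{eq:Poisson}
\al\wedge\d\al=0,\qquad\al\wedge\d\omega=0.
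\end{equation}
Recall from \cite{We} that $\pi$ is \emph{multiplicative} if the graph of $\m$ is coisotropic in $\G^3$ for $\Pi=\pi\oplus\pi\oplus(-\pi)$. (For a description of cosymplectic groupoids by this graph, see \cite{Yo}.)

\begin{lem}\label{lem:graph}
Let $(\omega,\al)$ be an almost cosymplectic pair on a groupoid of dimension $2m+1$, with $\omega$ multiplicative and $E$ bi-invariant. Then $\pi$ is multiplicative if and only if $\al$ is.
\end{lem}

\begin{proof}
At a point of the graph, write $T(\G^3)=V\oplus N$ with $V=(\ker\al)^3$ and $N=(\RR E)^3$. The form $\omega\oplus\omega\oplus(-\omega)$ has kernel $N$ and is symplectic on $V$, which has dimension $6m$. The tangent space $T$ of the graph is isotropic of dimension $3m+2$. By bi-invariance, it meets $N$ in the plane $N_0=\{(aE,bE,(a+b)E):a,b\in\RR\}$. So its projection $L\subset V$ is lagrangian.

The map $\Pi^\sharp$ sends the annihilator of $T$ onto the symplectic orthogonal of $T\cap V$ in $V$. Thus $T$ is coisotropic if and only if $T\cap V$ is coisotropic in $V$. Since $T\cap V\subset L$, this means that $T\cap V=L$, or equivalently that
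\[ T\subset V\oplus N_0=\ker\big(\al\oplus\al\oplus(-\al)\big). \]
This inclusion is the multiplicativity of $\al$.
\end{proof}

\subsection{Proper Poisson groupoids of corank 1}

We use two standard facts. The units of a Poisson groupoid form a coisotropic submanifold \cite{We}. On a proper Lie groupoid, every smooth morphism to $(\RR,+)$ equals $\t^*f-\s^*f$ for some $f\in C^\infty(M)$ \cite[Proposition 1]{Cr}.

\begin{proof}[Proof of Theorem \ref{thm:path}]
\emph{Step 1: a multiplicative pair.} Let $\omega$ be the multiplicative extension. Its kernel is a line bundle transverse to the leaves, and is trivial because $\G$ is orientable. The map $\pi_\G^\sharp$ has one-dimensional kernel and sends the conormal bundle of $M$, of rank $m+1$, into $TM$. It therefore sends it onto $TM$. So $M$ is tangent to the leaves and Lemma \ref{lem:count} applies.

Choose a nowhere vanishing section $e$ of $\ker\omega|_M$. By that lemma,
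\[ 0_g\cdot e_{\s(g)}=\kappa(g)\,(e_{\t(g)}\cdot0_g) \]
defines a morphism $\kappa:\G\to\RR^\times$. Write $\log|\kappa|=\t^*f-\s^*f$ and replace $e$ by $\exp(f)e$, so that $|\kappa|=1$. From now on we lift everything to $\widetilde\G$. This groupoid is connected, so there $\kappa=1$ and $E=\der e$ is bi-invariant. As in Corollary \ref{cor:flow}, $E$ has the flow \eqref{eq:flow}. Let $\al$ be the 1-form that vanishes on the leaves and has $\al(E)=1$. The pair $(\omega,\al)$ defines the lift of $\pi_\G$, so $\al$ is multiplicative by Lemma \ref{lem:graph}.

\smallskip
\emph{Step 2: multiplicative primitives of $\d\al$ and $\d\omega$.} Put $\gamma=i_E\d\al$ and $B=i_E\d\omega$. Contracting \eqref{eq:Poisson} with $E$ gives
\[ \d\al=\al\wedge\gamma,\qquad\d\omega=\al\wedge B. \]
By \eqref{eq:basic}, applied to $\d\al$ and $\d\omega$, each of $\gamma$ and $B$ is a pullback from $M$ both by $\s$ and by $\t$. In particular, these forms and their differentials vanish when contracted with vectors in $\ker\d\s$. Differentiating the last display and contracting with $E$ now gives $\d\gamma=0$ and $\d B=\gamma\wedge B$.

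The form $\al$ is closed on the source fibers, which are 1-connected. So we can define $r(g)=\int_{\s(g)}^g\al$, integrating within a source fiber (the usual integration of a 1-cocycle, cf.\ \cite{WX}). This function is smooth, since locally the paths can be chosen to depend smoothly on $g$. It is a morphism to $\RR$ by the first paragraph of the proof of Lemma \ref{lem:period}.

The form $\beta=\al-\d r-r\gamma$ vanishes on $\ker\d\s$ and satisfies $\d\beta=\beta\wedge\gamma$. It is therefore basic for $\s$. Its pullback to $M$ is zero, so $\beta=0$. We conclude that
\[ \al=\d r+r\gamma,\qquad \d(r\gamma)=\d\al,\qquad \d(rB)=(\d r+r\gamma)\wedge B=\d\omega. \]
The form $rB$ is multiplicative, because $r$ is a morphism and $\m^*B=\pr_1^*B=\pr_2^*B$. The same goes for $r\gamma$.

\smallskip
\emph{Step 3: the path.} For $u\in[0,1]$ consider the multiplicative forms
\begin{equation}\label{eq:path}
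\omega_u=\omega-u\,rB,\qquad \al_u=\al-u\,r\gamma.
\end{equation}
We follow first the pairs $(\omega_u,\al)$ and then the pairs $(\omega_1,\al_u)$.

From $\mathcal L_E\omega=B$ and $\mathcal L_EB=0$ we get $\omega+\tau B=\varphi_\tau^*\omega$. So $\omega+\tau B$ has kernel $\RR E$ at every point, for every $\tau\in\RR$. Taking $\tau=-u\,r(g)$ at the point $g$ shows that $\ker\omega_u=\RR E$. Also $\al_u(E)=1$. Hence all our pairs are almost cosymplectic with Reeb vector field $E$, and their bivectors are multiplicative by Lemma \ref{lem:graph}. Since
\[ \d\omega_u=(1-u)\,\al\wedge B,\qquad \d\al_u=(1-u)\,\al_u\wedge\gamma, \]
they all satisfy \eqref{eq:Poisson}, and the last pair $(\omega_1,\al_1)=(\omega-rB,\d r)$ is cosymplectic.

Finally, for $f\in C^\infty(M)$, Lemma \ref{lem:count} and \eqref{eq:basic} again provide a vector field $\der{a_f}$ satisfying \eqref{eq:ham}. It is tangent to the source fibers, so it satisfies \eqref{eq:ham} for every pair on the path. Thus the brackets $\{\t^*f,\t^*h\}=\der{a_f}(\t^*h)$ do not change along the path, and the structure induced on $M$ is always $\pi_M$.
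\end{proof}

\end{document}
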